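# Hard squares and trominoes: a short proof of the homology vanishing theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alpert, Bauer, Kahle, MacPherson and Spendlove proved that the configuration space of $n$ hard unit squares in a $p\times q$ rectangle has no homology above degree $\min\{n,\ pq-n,\ pq/3\}$. We give a short, elementary proof in which the three bounds come from one statement: homology in degree $j$ forces $j$ disjoint trominoes on the board, each containing an occupied site and a vacant site. The proof works for every board made of grid squares.

## 1. Introduction

A *board* is a finite set $B\subset\mathbb Z^2$, whose elements are called *sites*. A *grid cell* is a vertex, closed edge or closed unit square of the integer grid. Let $K$ be the union of the grid cells whose vertices all lie in $B$. Writing $\|\cdot\|$ for the maximum norm, put

$$C_n(B)=\{(z_1,\dots,z_n)\in K^n:\ \|z_k-z_l\|\ge 1\text{ for all }k\ne l\}.$$

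This is the space of $n$ labelled, non-overlapping, axis-parallel unit squares in the union of the unit squares centred at the sites. For $B=\{1,\dots,p\}\times\{1,\dots,q\}$ we have $K=[1,p]\times[1,q]$, and $C_n(B)$ is the space $C(n;p,q)$ of [1]. Throughout, $0\le n\le |B|$, and homology has arbitrary constant coefficients.

**Theorem A** (Alpert–Bauer–Kahle–MacPherson–Spendlove [1, Theorem 1.1]). *If $j>pq-n$, or $j>n$, or $j>pq/3$, then $H_j(C(n;p,q))=0$.*

A *tromino* is a set of three sites forming a path in the grid, straight or bent. We prove the following.

**Theorem B.** *If $H_j(C_n(B))\neq0$, then there are an $n$-element set $A\subseteq B$ and $j$ disjoint trominoes in $B$, each of which meets both $A$ and $B\setminus A$.*

Counting the sites of these trominoes in $B\setminus A$, in $A$ and in $B$ gives

$$j\le |B|-n,\qquad j\le n,\qquad 3j\le |B|.$$

So Theorem B implies all of Theorem A.

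### Previous work

The proof in [1] has four stages.

1. It retracts $C(n;p,q)$ onto a cube complex, one cell at a time, after classifying the ways two pieces can overlap.
2. It groups the cubes by their *apex* and encodes them as independent sets in a union of paths. It pairs these sets and checks that the pairing is a discrete gradient.
3. It allocates half-squares of the board to the vertices of the paths by a six-case rule, and checks that no half-square is used twice.
4. It deduces the three bounds by three separate arguments.

Later papers treat the growth of the Betti numbers [2], discrete models on surfaces [8], stability as the rectangle grows [4], and the first homology of the unordered space [7]. I know of no other proof of Theorem A. I also know of no improvement of its constant $1/3$, which [1] conjectures can be replaced by $1/4$.

### What is new

The contribution is the proof. I keep from [1] the cube complex, the grouping by apex, and the observation that conflicts between moves run along antidiagonal paths. Two new ideas remove the case analysis.

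* **One staircase function**, applied to every coordinate, gives the homotopy equivalence with the cube complex (Lemma 1). This replaces stage 1.
* **The cubes with a given apex are the matchings of a graph whose vertices are the sites themselves** (Lemma 2). Disjoint subgraphs therefore occupy disjoint parts of the board. Stage 3 disappears, and stage 4 becomes the count above.

The remaining ingredients are standard. We order cubes by height, as in Bestvina–Brady Morse theory [3], and use the leaf recursion for matchings of paths and forests [5, 6]. Both are carried out directly, so no discrete Morse theory or acyclicity check is needed. No result of [1] is used. The extension to arbitrary boards is a by-product.

## 2. A staircase rounds configurations into a cube complex

Write $C=C_n(B)$. Let $X$ be the cube complex formed by the products

$$Q_1\times\dots\times Q_n$$

of pairwise disjoint grid cells $Q_k\subseteq K$.

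Two grid cells are disjoint exactly when they share no vertex. The vertices of the smallest grid cell containing a point are the lattice points at distance less than $1$ from it. Hence a point $z\in K^n$ lies in $X$ if and only if

$$\text{no site is at distance less than $1$ from two of the points }z_1,\dots,z_n.\tag{1}$$

If $t\le t'<t+1$, then $\lceil t\rceil$ is at distance less than $1$ from both $t$ and $t'$. Applying this in each coordinate shows that $\|z_k-z_l\|<1$ violates (1). So $X\subseteq C$.

**Lemma 1.** *The inclusion $X\subseteq C$ is a homotopy equivalence.*

*Proof.* Translate $B$ into $\{1,\dots,N\}^2$ with $N\ge2$. Put $\varepsilon=1/(N+1)$ and $c_i=i(1-\varepsilon)$ for $i\in\mathbb Z$. Let $\rho:\mathbb R\to\mathbb R$ be the continuous nondecreasing function that rises linearly from $i-1$ to $i$ on $[c_i,c_i+\varepsilon]$ and equals $i$ on $[c_i+\varepsilon,c_{i+1}]$. It has three properties.

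* **(a)** $\rho(i)=i$ for $i=1,\dots,N$, because $c_i+\varepsilon\le i\le c_{i+1}$.
* **(b)** If $t'\ge t+1$, then $\rho(t')\ge\rho(t)+1$, because $\rho(t+1-\varepsilon)=\rho(t)+1$.
* **(c)** If $i\in\mathbb Z$ and $|\rho(t)-i|<1$, then $c_i<t<c_i+1$, because $\rho(c_i)=i-1$ and $\rho(c_i+1)=i+1$.

For $0\le\lambda\le1$, let $h_\lambda$ apply the function $t\mapsto(1-\lambda)t+\lambda\rho(t)$ to all $2n$ coordinates. By (a) and monotonicity, $h_\lambda$ maps every cube of $K^n$ into itself, so it preserves $K^n$ and $X$. By (b), it preserves every inequality $t'\ge t+1$ between coordinates, so it preserves $C$.

Finally, $h_1(C)\subseteq X$. Indeed, suppose that the images of $z_k$ and $z_l$ are both at distance less than $1$ from a site $(i,i')$. By (c), both $z_k$ and $z_l$ lie in $(c_i,c_i+1)\times(c_{i'},c_{i'}+1)$, so $\|z_k-z_l\|<1$. For $z\in C$ this forces $k=l$, so $h_1(z)$ satisfies (1).

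Since $h_0$ is the identity, $h_1:C\to X$ is a homotopy inverse of the inclusion. ∎

## 3. Cubes are matchings on the board

The *apex* of a cube $Q_1\times\dots\times Q_n$ of $X$ is its coordinatewise largest vertex $a=(a_1,\dots,a_n)$. Thus $a_k$ is the upper right vertex of $Q_k$.

Fix a vertex $a$ of $X$. Call the sites $a_1,\dots,a_n$ *occupied* and the other sites of $B$ *vacant*. A *matching* of a graph is a set of pairwise disjoint edges, possibly empty.

**Lemma 2.** *There is a subgraph $\Gamma_a$ of the grid, with vertex set $B$, such that:*

1. *$\Gamma_a$ is a disjoint union of paths.*
2. *Every three-vertex path in $\Gamma_a$ contains an occupied site and a vacant site.*
3. *The cubes of $X$ with apex $a$ correspond bijectively to the matchings of $\Gamma_a$. Dimension corresponds to size, and inclusion to inclusion.*

*Proof.* For a site $s$, write

$$s_W=s-(1,0),\qquad s_S=s-(0,1),\qquad s_{SW}=s-(1,1).$$

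Let $G$ be the graph on $B$ that joins each occupied site $s$ to whichever of $s_W,s_S$ are vacant. Every edge joins an occupied site on some line $x+y=d$ to a vacant site on the line $x+y=d-1$. Edges with a common end therefore have the same $d$. The grid edges between these two lines form a single zigzag path. So $G$ is a disjoint union of paths, along which horizontal and vertical edges alternate.

Call an occupied site $s$ *free* if $s_W,s_S,s_{SW}$ are all vacant. In that case

$$s_{SW}\text{ is isolated in }G,\tag{2}$$

since it is vacant and so are its upper and right neighbours.

A cube with apex $a$ is obtained by stretching each $a_k$ into a cell $Q_k$: leftwards, downwards, both ways, or not at all. If the cube lies in $X$, the other vertices of $Q_k$ are vacant, so each stretch runs along an edge of $G$. The set $M$ of these edges determines the cube. The cube has dimension $|M|$, and its faces containing $a$ correspond to the subsets of $M$.

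We claim that *a set $M$ of edges of $G$ gives a cube of $X$ if and only if its edges meet only at free sites.*

Suppose that $M$ gives a cube of $X$. Two edges of $M$ cannot share a vacant end, because the cells $Q_k$ are disjoint. If two share an occupied end $a_k$, then $Q_k$ is a square, so $a_k$ is free.

Conversely, suppose that the edges of $M$ meet only at free sites. The vertices of $Q_k$ are $s=a_k$, the vacant ends of the edges of $M$ at $s$, and, if there are two such edges, the vacant site $s_{SW}$. No vacant end is used twice. The sites $s_{SW}$ that occur are distinct, and by (2) none is an end of an edge. So the cells $Q_k$ lie in $K$ and are pairwise disjoint. This proves the claim.

Now form $\Gamma_a$ from $G$ by replacing the edge $\{s_W,s\}$ with $\{s_W,s_{SW}\}$ for every free site $s$:

```
   s_W ----- s              s_W       s
             |      ==>      |        |
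   s_SW     s_S             s_SW     s_S
```

By (2), this just cuts the paths of $G$ at the free sites, with $s_{SW}$ serving as a second copy of $s$. So $\Gamma_a$ is a disjoint union of paths, and the sets $M$ of the claim become exactly its matchings. This gives parts 1 and 3.

Two adjacent edges of $\Gamma_a$ come from two adjacent edges of $G$. One of those is vertical, so it was not changed, and it has an occupied end and a vacant end. This gives part 2. ∎

## 4. Removing one tromino at a time

We write $M+e$ for $M\cup\{e\}$ when $e\notin M$.

**Lemma 3.** *Let $\Gamma$ be a finite disjoint union of paths. Its matchings can be listed, each after all its proper subsets, so that the list consists of consecutive pairs of the form $M,\ M+e$, followed by at most one unpaired matching. If there is an unpaired matching, of size $j$, then $\Gamma$ contains $j$ vertex-disjoint three-vertex paths.*

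*Proof.* We use induction on the number of vertices. If $\Gamma$ has no edges, list the empty matching alone.

Otherwise, choose an edge $e=uv$ with $u$ of degree one. List the pairs $M,\ M+e$, where $M$ runs through the matchings of $\Gamma-\{u,v\}$ in order of nondecreasing size. Each of these matchings comes after its proper subsets. If $v$ has degree one, the list is complete.

If not, let $f=vw$ be the other edge at $v$. The matchings not yet listed are those containing $f$. They are the sets $M+f$ with $M$ a matching of $\Gamma-\{u,v,w\}$. Append the list for this smaller graph, with $f$ added to every entry. Each new entry comes after its proper subsets: those without $f$ were already listed, and those with $f$ come earlier by induction.

The unpaired matching, if any, has gained the edge $f$. The path $uvw$ supplies one more three-vertex path, disjoint from those in $\Gamma-\{u,v,w\}$. ∎

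**Proof of Theorem B.** By Lemma 1, $H_j(X)\ne0$. Order the vertices $a$ of $X$ by nondecreasing sum of coordinates. For each $a$ in turn, list the cubes with apex $a$ by applying Lemma 3 to $\Gamma_a$.

A proper face of a cube either has an apex with smaller coordinate sum, or has the same apex and corresponds to a proper subset of the matching. So every cube comes after all its proper faces.

Build $X$ from the empty set in this order, adding one pair or one unpaired cube at each step. Write $Y$ for the subcomplex built before a given step.

A pair consists of a cube $\tau$ and a facet $\sigma$ of $\tau$, and $Y$ contains exactly the proper faces of $\tau$ other than $\sigma$. A cube deformation retracts onto the union of all its facets but one. So $Y\cup\tau$ deformation retracts onto $Y$, and adding a pair does not change homology.

The first step at which $H_j$ becomes nonzero therefore adds an unpaired cube $\sigma$, say with apex $a$. The exact sequence

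$$0=H_j(Y)\longrightarrow H_j(Y\cup\sigma)\longrightarrow H_j(Y\cup\sigma,Y)\cong H_j(\sigma,\partial\sigma)$$

forces $\dim\sigma=j$. By Lemma 3, $\Gamma_a$ contains $j$ disjoint three-vertex paths. By Lemma 2, they are trominoes in $B$, and each meets both $A=\{a_1,\dots,a_n\}$ and $B\setminus A$. ∎

This completes the proof of Theorems A and B.

**Remark.** This ordering of the cubes does not by itself give the conjectured bound $pq/4$. On the $3\times2$ board, occupy $(1,2)$, $(2,1)$ and $(3,2)$. Then $\Gamma_a$ consists of two trominoes. Repeating the pattern along a $3m\times2$ board gives an unpaired cube of dimension $2m=|B|/3$.

## Appendix: the companion non-vanishing theorem

For completeness, we recall the result of [1] in the opposite direction. It is independent of everything above. The construction is that of [1, §6], and I claim nothing new here.

**Theorem** ([1, Theorem 1.3]). *Let $(x,y)$ be a rational point in the convex hull of $(0,0)$, $(1,0)$ and the points $\bigl(\tfrac{3k}{4k^2},\tfrac{3k-2}{4k^2}\bigr)$ for integers $k\ge1$. Then $(x,y)=(n/m^2,j/m^2)$ for some $n,j,m$ with $H_j(C(n;m,m);\mathbb Z)\ne0$.*

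*Proof.* Call $(n,j,m)$ *good* if there are a map $T^j\to C(n;m,m)$ from the $j$-torus and $j$ pairs of squares with the following property. The matrix of winding numbers of these pairs around the coordinate circles has determinant $\pm1$. The directions of the pairs then define a map $T^j\to T^j$ of degree $\pm1$ that factors through $C(n;m,m)$, so $H_j\neq0$. The triples $(0,0,1)$ and $(1,0,1)$ are good.

Such families can be combined by placing them in non-overlapping square boxes inside a larger square. The values of $n$ and of $j$ add, and the matrix is block diagonal. Suppose also that the boxes can be translated around a loop, without overlapping, so that one winds once around another. Then we gain one more circle, and one more pair by taking a square from each of these two boxes. The translations do not turn the old pairs, so the matrix is block triangular and still has determinant $\pm1$.

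Boxes of sides $k-1$ and $1$ can circle each other in a box of side $k$ centred at the origin: put their centres at $-\theta/2$ and $(k-1)\theta/2$, where $\|\theta\|=1$. By induction, $(k,k-1,k)$ is good. Three boxes of side $k$ can circle in a box of side $2k$ by sliding clockwise, in turn, into the empty quadrant. So $(3k,3k-2,2k)$ is good.

Every listed point thus comes from a good triple. Write $(x,y)$ as a convex combination of finitely many of them, with rational weights $b_i/D$. Let $P$ be a common multiple of their box sides. Divide a square of side $DP$ into $D^2$ squares of side $P$, and tile $b_iD$ of these with boxes of the $i$th kind. The resulting good triple realizes $(x,y)$. ∎

## References

1. H. Alpert, U. Bauer, M. Kahle, R. MacPherson and K. Spendlove, *Homology of configuration spaces of hard squares in a rectangle*, Algebr. Geom. Topol. **23** (2023), 2593–2626. Numbering follows arXiv:2010.14480.
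2. H. Alpert, M. Kahle and R. MacPherson, *Asymptotic Betti numbers for hard squares in the homological liquid regime*, arXiv:2207.13139.
3. M. Bestvina and N. Brady, *Morse theory and finiteness properties of groups*, Invent. Math. **129** (1997), 445–470.
4. J. González, M. Kahle and N. Wawrykow, *The 15 Puzzle and homological stability in the space direction*, arXiv:2602.21300.
5. D. N. Kozlov, *Complexes of directed trees*, J. Combin. Theory Ser. A **88** (1999), 112–122.
6. M. Marietti and D. Testa, *A simple uniform approach to complexes arising from forests*, arXiv:0705.1461.
7. M. Pham, N. Wawrykow and J. Zweiback, *The first homology of square-section braid groups*, arXiv:2610.12633.
8. N. Wawrykow, *A discrete model for surface configuration spaces*, arXiv:2504.10406.
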